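\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}[lemma]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Domino tilings of large boxes: \\
random boundaries \\ and normal distribution of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twist is an integer invariant of three-dimensional domino tilings.
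Saldanha proved a local limit theorem for the twist of a random tiling
of a tall cylinder with fixed base.
He conjectured that for an $L\times M\times N$ box
the twist divided by $\sqrt{LMN}$ is asymptotically normal
when all three sides grow.

We prove a local limit theorem with this normalization,
with no restriction on the relative sizes of $L$, $M$ and $N$,
for boxes whose boundary is drawn from any ergodic measure
of maximal entropy.
The same holds for slabs of fixed thickness with two flat faces.
The main step is to show that the variance of the twist
is of the order of the volume.

For boxes with six flat faces the conjecture remains open.
For these we prove a uniform Gaussian upper bound
on the characteristic function.
In particular, unless the twist vanishes identically,
each of its values has probability $O(1/\sqrt{LMN})$.
\end{abstract}

\section{Introduction}

We identify the unit cubes of the cubic lattice with the points of $\ZZ^3$;
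the {\em color} of $v$ is $\kappa(v)=(-1)^{v_1+v_2+v_3}$.
A {\em domino} is a pair of adjacent cubes,
and a {\em tiling} of $\cR\subseteq\ZZ^3$ is a partition of $\cR$ into dominoes.
Let $\cT(\cR)$ be the set of tilings.
For finite $\cR$, a {\em random tiling} is a uniformly chosen
element of $\cT(\cR)$.
A {\em box} is a product of three finite intervals.

Milet and Saldanha \cite{MS} attach to each tiling $\bt$ of a box,
or of a cylinder over a quadriculated disk,
an integer $\Tw(\bt)$ called the {\em twist}.
It is unchanged by a {\em flip},
the move which rotates two dominoes forming a $2\times2\times1$ block,
and it is a discrete form of the helicity of a vector field \cite{KhS}.
We recall a formula for it in Section \ref{section:review};
see \cite{KS} for a survey.
Our starting point is the following theorem,
together with the first item of Conjecture 1.1 of the same paper.

\begin{theo}[\cite{S}]
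\label{theo:old}
Fix a nontrivial balanced quadriculated disk $\cD$,
and let $\bT_N$ be a random tiling of the cylinder of height $N$ over $\cD$.
There are $C_0,C_1>0$ such that
$\sqrt N\,\Prob[\Tw(\bT_N)=k_N]\to C_0e^{-C_1\tau^2}$
whenever $k_N\in\ZZ$ and $k_N/\sqrt N\to\tau\in\RR$.
\end{theo}

\begin{conj}[\cite{S}]
\label{conj:main}
For a random tiling $\bT$ of the $L\times M\times N$ box, $LMN$ even,
the law of $\Tw(\bT)/\sqrt{LMN}$ tends to a centered normal law
as $\min(L,M,N)\to\infty$.
\end{conj}

The proof of Theorem \ref{theo:old} uses the spectral gap of a matrix
attached to $\cD$, and gives no control when $\cD$ grows.
We know of no earlier limit theorem for the twist
in which two or three sides grow at comparable rates.
That regime presents two new difficulties.
No mixing rate is available for dominoes in $\ZZ^3$,
and the twist is no longer a sum of terms of bounded range:
for a cube of side $n$ its maximum has order $n^4$ (see \cite{MS}).
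We overcome both for boxes whose boundary is that of a typical tiling of space.

Let $\Sigma$ be either $\ZZ^3$ or a slab
$\{0,\dots,L-1\}\times\ZZ^2$ of fixed thickness $L\ge2$.
The $d\in\{2,3\}$ coordinate directions in which $\Sigma$ is unbounded
are {\em free}; they generate a group $\Gamma\cong\ZZ^d$ of translations.
A box in a slab is always taken to have the full thickness.
For boxes $\Lambda\subset\Sigma$, the notation $\Lambda\to\infty$ means that
the sides in all free directions tend to infinity, at arbitrary rates.

Call a probability measure on $\cT(\Sigma)$ {\em maximal}
if it is $\Gamma$-invariant and has the largest entropy among such measures.
These measures play the role of the uniform measure in infinite volume,
and ergodic ones always exist;
see \cite{CSW} for the entropy theory of dominoes in $\ZZ^3$.
For $\bt\in\cT(\Sigma)$, let $\cR(\bt,\Lambda)$ be the union of
the dominoes of $\bt$ contained in $\Lambda$.
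This is the box $\Lambda$ with some cubes of its outermost layer removed.
As in \cite{MS}, the twist of a tiling of $\cR(\bt,\Lambda)$ is defined,
up to an additive integer constant,
by completing it in a fixed way to a tiling of a larger box
(Lemma \ref{lemma:relative}).

\begin{theo}
\label{theo:main}
Let $\mu$ be an ergodic maximal measure on $\cT(\Sigma)$.
There is $\sigma\in(0,\infty)$ for which the following holds.
Draw $\bt$ from $\mu$ and, with $\bt$ held fixed,
let $\bT$ be a random tiling of $\cR(\bt,\Lambda)$.
Let $m$ be the mean of $\Tw(\bT)$ and let $V=|\Lambda|$.
As $\Lambda\to\infty$ we have $\Var(\Tw(\bT))/V\to\sigma^2$ in $L^1(\mu)$, and
\begin{equation}
\label{eq:llt}
\sup_{k\in\ZZ}\left|\sqrt{2\pi\sigma^2V}\,\Prob[\Tw(\bT)=k]
-\exp\left(-\frac{(k-m)^2}{2\sigma^2V}\right)\right|\longrightarrow0
\end{equation}
in $\mu$-probability.
Moreover, $\sigma$ lies between two positive constants
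which depend on $\Sigma$ only.
\end{theo}

For $\Sigma=\ZZ^3$ this is the local form of Conjecture \ref{conj:main},
in its whole range of side lengths,
with a typical boundary in place of the flat one.
With a single free direction the distinction disappears,
since flat ends then have probability bounded away from zero.
Our proof in that case gives Theorem \ref{theo:old}
(see Section \ref{section:final}).

We do not prove Conjecture \ref{conj:main} itself.
For flat boxes we prove a one-sided estimate at the conjectured scale,
uniform over all shapes.
The excluded boxes, with a side $1$ or two sides $2$,
have twist identically zero.

\begin{theo}
\label{theo:flat}
There are absolute constants $c,C>0$ such that,
if $2\le L\le M\le N$, $M\ge3$ and $V=LMN$ is even,
then a random tiling $\bT$ of the $L\times M\times N$ box satisfies
\begin{equation}
\label{eq:flat}
\bigl|\EE\,e^{i\theta\Tw(\bT)}\bigr|\le Ce^{-c\theta^2V},
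\qquad |\theta|\le\pi.
\end{equation}
Consequently:
\begin{enumerate}
\item $\Prob[\Tw(\bT)=k]=O(V^{-1/2})$, uniformly in $k$.
\item $q\Prob[\Tw(\bT)\equiv k\pmod q]=1+O(e^{-cV/q^2})$,
uniformly in $k$ and in $1\le q\le\sqrt V$.
\item If $\Tw(\bT)/\sqrt V$ tends in law to $N(0,\sigma^2)$
along a sequence of such boxes with $V\to\infty$,
then $\sigma>0$ and \eqref{eq:llt} holds with $m=0$.
\end{enumerate}
\end{theo}

Our main tool is reflection positivity.
For dimers it goes back to Heilmann and Lieb \cite{HL},
and Taggi \cite{T} used it to study monomer correlations.
Estimates of this kind have been carried from tori to all periodic
Gibbs measures, in another model, by Hadas and Peled \cite{HP};
see also \cite{AGP}.
That reflection positivity controls quantities which change sign
in a mirror is an idea from gauge theory \cite{VW,Se}.
We cut the twist into such quantities, one for each dyadic scale $r$,
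and show that scale $r$ contributes $O(1/r)$ to the variance per unit volume.
The passage to a local limit theorem by resampling small blocks
follows the idea of \cite{DT} and of Section 6 of \cite{S}.

Section \ref{section:review} collects facts about entropy and twist
and states two further results,
Theorems \ref{theo:rp} and \ref{theo:variance}.
They are proved in Sections \ref{section:transfer} and \ref{section:scales}.
Sections \ref{section:flat} and \ref{section:main} contain the proofs of
Theorems \ref{theo:flat} and \ref{theo:main}.
Section \ref{section:final} explains what is missing for flat boxes.

\section{Review and further results}
\label{section:review}

Constants $c,C>0$ depend on $\Sigma$ only and may change from line to line.
Let $Q_n$ be the box with interval $[0,n)$ in each free direction.
The third direction is {\em vertical};
a {\em floor} is a level set of $v_3$.
Write $\bt(v)$ for the cube paired with $v$ by $\bt$.
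The {\em pattern} of $\bt$ on $\Lambda$ is
$\bt|_\Lambda=(\bt(v)-v)_{v\in\Lambda}$.
Its {\em boundary} is the set of dominoes with exactly one cube in $\Lambda$.
A real function $F$ on $\cT(\Sigma)$ is {\em local}
if it depends only on the pattern on a finite set, its {\em support}.
For $x\in\Gamma$ put $F_x(\bt)=F(\bt-x)$.

We use two standard facts about shifts of finite type \cite{R,BS}.
The first is the variational principle.
The number of patterns on $\Lambda$ is $e^{(h+o(1))|\Lambda|}$
as $\Lambda\to\infty$, for a constant $h$.
The entropy of an invariant measure is
the limit, and also the infimum, of $H(\bt|_\Lambda)/|\Lambda|$,
where $H$ is Shannon entropy; its largest value is $h$.
The second is the Lanford--Ruelle theorem.
Let $\cE_\Lambda$ be the $\sigma$-algebra generated by
the pattern outside $\Lambda$.
Under a maximal measure, conditionally on $\cE_\Lambda$,
the tiling of $\cR(\bt,\Lambda)$ is uniform.
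There are only $e^{o(|\Lambda|)}$ possible boundaries,
so for a maximal measure these facts give
\begin{equation}
\label{eq:entropy}
(h-o(1))|\Lambda|\le\EE\log|\cT(\cR(\bt,\Lambda))|
\le\max_{\bt}\log|\cT(\cR(\bt,\Lambda))|\le(h+o(1))|\Lambda|.
\end{equation}

A set of squares is {\em balanced} if it has equally many of each color.
The next lemma is the cork construction of \cite{S2}.
We recall the proof, since we also need rectangles of odd area.

\begin{lemma}
\label{lemma:cork}
Let $p$ be a balanced subset of a rectangle $\cD\subset\ZZ^2$,
and let $w\ge|p|$ be even.
Then $(\cD\times[0,w))\smallsetminus(p\times\{0\})$ has a tiling.
\end{lemma}

\begin{proof}
If $p$ is empty, use vertical dominoes.
Otherwise let $s_0,\dots,s_\ell$ be a shortest path joining
two squares of $p$ of opposite colors.
Its interior avoids $p$.
Place $s_1s_2,\dots,s_{\ell-2}s_{\ell-1}$ on floor $0$
and $s_0s_1,\dots,s_{\ell-1}s_\ell$ on floor $1$,
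and cover the rest of these two floors by vertical dominoes.
What remains is the same problem for $p\smallsetminus\{s_0,s_\ell\}$ and $w-2$.
\end{proof}

The following use of mirrors goes back to Hammersley \cite{H}.
Repeated reflection in the faces of $\Lambda$ normal to free directions
partitions $\Sigma$ into mirror images of $\Lambda$.
Fix a boundary, and put on each image the reflected copy of
some pattern with that boundary; the pattern may vary from image to image.
These patterns fit together,
since a cube pointing through a face meets its own mirror image.
We call this a {\em mirror filling}.

\begin{lemma}
\label{lemma:extension}
For every box $\Lambda$ there is an even $w$ such that, for all $k\ge1$,
any mirror filling of a block with $2k$ images of $\Lambda$
in each free direction extends to a tiling of the box obtained
by adding $w$ layers at both ends in each free direction.
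\end{lemma}

\begin{proof}
Group the images into blocks of $2^d$.
On an exposed face of such a block, the protruding dominoes
are symmetric under a color-reversing reflection in another free direction.
They therefore form a balanced set,
and Lemma \ref{lemma:cork} fills the prism of height $w$ over the face.
The remaining space is a union of boxes with a side $w$, which is even.
\end{proof}

We turn to the twist.
Put $b(v)=\kappa(v)(\bt(v)-v)\in\RR^3$, with $b=0$ outside the tiled region,
and put $Sg(v)=\sum_{k\ge1}(g(v-ke_1)-g(v+ke_1))$.
For a tiling of a box or cylinder, the definition in Section 3 of \cite{MS} reads
\begin{equation}
\label{eq:twist}
\Tw(\bt)=\frac14\sum_v\sum_{k\ge1}\det(b(v+ke_1),b(v),e_1)
=\frac14\sum_v b_2(v)\,Sb_3(v).
\end{equation}
It is proved there that this is an integer,
that lattice symmetries preserve it up to sign,
and that the local move called a trit changes it by $\pm1$.
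The $2\times3\times3$ box has two tilings related by a trit
(see also \cite{S2}).
Adding a floor and some vertical dominoes, we see that
\begin{equation}
\label{eq:trit}
\begin{gathered}
\text{for $L\ge2$ and $M\ge3$, the $L\times M\times4$ box}\\
\text{has two tilings whose twists differ by $1$.}
\end{gathered}
\end{equation}

On functions on $(\frac12\ZZ)^3$, with the usual scalar product, define
\[ \partial_jg(x)=g(x+\tfrac{e_j}2)-g(x-\tfrac{e_j}2),\qquad
P_jg(x)=\tfrac12\bigl(g(x+\tfrac{e_j}2)+g(x-\tfrac{e_j}2)\bigr), \]
and $P=P_1P_2P_3$.
All convolution operators act on vector fields componentwise.
The $P_j$ are symmetric, the $\partial_j$ are antisymmetric,
and $S\partial_1=2P_1$ on finitely supported functions.
For a tiling of $\cD\times\ZZ$, where $\cD\subseteq\ZZ^2$ is arbitrary,
define a field $B=(B_1,B_2,B_3)$ by
\[ B_j(v+\tfrac{e_j}2)=\kappa(v)
\bigl(\mathbf 1[\bt(v)=v+e_j]-\tfrac12\delta_{j3}\bigr),
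\qquad v\in\cD\times\ZZ, \]
with $B_j=0$ at all other points.
Then $\sum_j\partial_jB_j=0$ and $2P_jB_j=b_j$.

Suppose that $\bt$ and $\bt'$ agree outside a box $\Lambda$.
Then $B'-B$ is a divergence-free flow on the edges of $\Lambda$,
and hence a linear combination of circulations around unit squares.
In other words, $B'-B=\partial\times A$ for a {\em potential} $A$,
where $A_j$ is supported on the centers of the squares normal to $e_j$
with all four vertices in $\Lambda$.

\begin{lemma}
\label{lemma:identity}
Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$,
and let $G$ be convolution with a finitely supported odd function on $\ZZ^3$.
Then
\[ 2\langle B+B',\,P_jP_kG\partial_iA\rangle
=\sum_v\bigl(b'_j\cdot Gb'_k-b_j\cdot Gb_k\bigr)(v). \]
If the first coordinate is bounded on $\cD$,
this also holds for $i=1$ and $G=S$.
\end{lemma}

\begin{proof}
With $U=B'-B$ we have $\partial_iA=\partial A_i+U_ke_j-U_je_k$.
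The gradient $\partial A_i$ contributes nothing,
because $B+B'$ is divergence-free.
Since $G$ is antisymmetric, the left side equals
\[ \tfrac12\langle b'_j+b_j,\,G(b'_k-b_k)\rangle
+\tfrac12\langle b'_j-b_j,\,G(b'_k+b_k)\rangle, \]
which is the right side.
In the last case $SA$ is supported on finitely many lines parallel to $e_1$,
so all sums are still finite.
\end{proof}

By Lemma \ref{lemma:extension}, some tiling $\bs$ of a box contains
all dominoes of $\bt$ which meet $\Lambda$.
The twist of a tiling of $\cR(\bt,\Lambda)$ is defined by
substituting it into $\bs$.
The choice of $\bs$ affects only an additive constant:

\begin{lemma}
\label{lemma:relative}
Let $\bt,\bt'\in\cT(\Sigma)$ agree outside $\Lambda$,
and let $\bs'$ be obtained from $\bs$ by substituting $\bt'|_\Lambda$
for $\bt|_\Lambda$. Then
\[ \Tw(\bt',\bt):=\Tw(\bs')-\Tw(\bs)=\langle B+B',PA\rangle. \]
This number depends only on $\bt|_\Lambda$ and $\bt'|_\Lambda$.
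\end{lemma}

\begin{proof}
The field $PA$ is supported on edges with an endpoint in $\Lambda$,
so the scalar product involves only the two patterns.
We may thus compute it for an infinite vertical stack of copies of $\bs$,
in which one copy is changed to $\bs'$.
Apply Lemma \ref{lemma:identity} with $G=S$ and compare with \eqref{eq:twist}.
\end{proof}

Let $Y_\Lambda(\bt)$ be the average of $\Tw(\bt,\bt')$
over all $\bt'$ which agree with $\bt$ outside $\Lambda$.
This local function is the twist in $\cR(\bt,\Lambda)$ minus its mean.

Consider disjoint boxes $Q\subseteq\Lambda$, to be called {\em cells}.
Let $\cG$ be the $\sigma$-algebra generated by
the dominoes which are not contained in a cell.
Retiling one cell $Q$ changes $Y_\Lambda$ and $Y_Q$ by the same amount.
Therefore
\begin{equation}
\label{eq:cells}
Y_\Lambda=W+\sum_QY_Q,\qquad\text{where $W$ is $\cG$-measurable.}
\end{equation}
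Given $\cG$, the $Y_Q$ are independent and have mean zero.
This holds both under a maximal measure
and for a random tiling of a fixed region $\cR(\bt,\Lambda)$.

The next two results do not require ergodicity.

\begin{theo}
\label{theo:rp}
Every maximal measure has the following properties.
\begin{enumerate}
\item Let $\rho$ be the reflection in a plane $v_j=a$,
where $j$ is free and $a\in\ZZ+\frac12$.
If $F$ is local and supported on one side of the plane,
then $\EE[F\cdot(F\circ\rho)]\ge0$.
\item If $\Sigma=\ZZ^3$ and $r$ is even, then
$\bigl\|\sum_{v\in Q_r}b_j(v)\bigr\|_{L^4}\le Cr^{3/2}$ for $j=1,2,3$.
\end{enumerate}
\end{theo}

\begin{theo}
\label{theo:variance}
For every maximal measure and every box $\Lambda$ we have
$\EE Y_\Lambda^2\le C|\Lambda|$.
\end{theo}

\section{Transfer matrices and proof of Theorem \ref{theo:rp}}
\label{section:transfer}

Let $\EE_n$ denote expectation for a random tiling of the torus $\Sigma/2n\Gamma$.
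We do not assume that maximal measures are limits of these.
The following lemma is used instead.

\begin{lemma}
\label{lemma:transfer}
Let $G$ be local, $K\ge0$ and $\ell$ a positive integer.
Suppose that, for all large $n$, we have
$\EE_n\prod_{x\in X}G_x\le K^{|X|}$
whenever $X\subset\ell\Gamma$ and the $G_x$, $x\in X$, are supported in $Q_n$.
Then $\EE G\le K$ for every maximal measure.
\end{lemma}

\begin{proof}
The torus consists of $2^d$ mirror images of $Q_n$.
Draw $\bt$ from the maximal measure.
Form a mirror filling which uses $\bt|_{Q_n}$ on $Q_n$
and independent random tilings of $\cR(\bt,Q_n)$ on the other images.
By \eqref{eq:entropy}, its law $\nu$ has entropy at least
$2^dh|Q_n|-o(n^d)$.
Tilings of the torus lift to $\Sigma$,
so there are at most $\exp(2^dh|Q_n|+o(n^d))$ of them.
Hence $\nu$ has relative entropy $o(n^d)$ with respect to the uniform measure.
By Jensen's inequality,
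$\EE_\nu g\le\log\EE_ne^g+o(n^d)$ uniformly in $g$.

Take $X$ as large as possible, so that $|X|\sim(n/\ell)^d$.
Take $g=\sum_{x\in X}\log(1+sG_x)$ with $s>0$ small.
Expanding the product gives $\EE_ne^g\le(1+sK)^{|X|}$.
Divide by $|X|$ and let $n\to\infty$ to obtain
$\EE\log(1+sG)\le\log(1+sK)$.
Now divide by $s$ and let $s\to0$.
\end{proof}

Let $\cD$ be the horizontal section of the torus.
The {\em plug} between two floors is the set of squares of $\cD$
crossed there by vertical dominoes; here it need not be balanced.
Matrices indexed by plugs act on $(\RR^2)^{\otimes\cD}$.
Such a matrix is {\em supported} on $U\subseteq\cD$
if it acts as the identity on the factors outside $U$.

For an edge $e$ of $\cD$, let $a_e(p,q)=\mathbf 1[q=p\sqcup e]$.
These matrices commute and satisfy $a_e^2=0$.
Let $J(p,q)=\mathbf 1[q=\cD\smallsetminus p]$, so that $Ja_eJ=a_e^\top$.
As in \cite{L}, the number of ways to fill a floor between
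plugs $p$ and $q$ is the $(p,q)$ entry of
\[ \sT=\prod_e(I+a_e)\,J. \]
The matrix $\sT$ is symmetric and invertible,
and the torus has $\Tr\sT^{2n}$ tilings.
For positive integers with $k_1+\dots+k_m=2n$,
H\"older's inequality for Schatten norms gives
\begin{equation}
\label{eq:holder}
|\Tr(O_1\sT^{k_1}\cdots O_m\sT^{k_m})|
\le\|O_1\|\cdots\|O_m\|\,\Tr\sT^{2n},
\end{equation}
where $\|\cdot\|$ is the operator norm.

\begin{proof}[Proof of Theorem \ref{theo:rp}]
Permuting the free coordinates preserves the set of maximal measures.
For the first item we may thus assume that the plane is $v_3=-\frac12$
and that $F$ is supported on $U\times[0,k)$.
Let $\sT_F(p,q)$ be the sum of $F$ over the fillings of
floors $0,\dots,k-1$ with bottom plug $p$ and top plug $q$.
Put $\widehat F=\sT_F\sT^{-k}$.

We claim that $\widehat F$ is supported within distance $k+1$ of $U$.
The function $F$ is a linear combination of products of indicators
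of two kinds: a square belongs to a given plug,
or an edge $e$ is a domino of a given floor.
The first kind inserts a diagonal projection between two factors $\sT$.
The second replaces a factor $\sT$ by $a_e\sT$.
For such a product, therefore,
\[ \sT_F=O_0\sT O_1\cdots\sT O_k,\qquad
\widehat F=O_0\,(\sT O_1\sT^{-1})\cdots(\sT^kO_k\sT^{-k}), \]
with each $O_i$ supported within distance $1$ of $U$.
Conjugation by $J$ preserves supports.
Conjugation by $\prod(I+a_e)$ enlarges a support by at most $1$,
since the factors commute and those not meeting the support cancel.
This proves the claim.
The formula also shows that $K=\|\widehat F\|^2$
does not depend on $n$ for large $n$,
and that $\widehat{\prod F_x}=\prod\widehat{F_x}$
for horizontal translates which are sufficiently far apart.

The matrix of $F\circ\rho$ on floors $-k,\dots,-1$ is $\sT_F^\top$.
Put $G=K-F\cdot(F\circ\rho)$.
Expanding the product, we see that for well separated horizontal translates
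the matrix of $\prod G_x$ on floors $-k,\dots,k-1$ is
\[ \sT^k\,\prod_x\bigl(KI-\widehat{F_x}^\top\widehat{F_x}\bigr)\,\sT^k. \]
Each factor in the middle has norm at most $K$.
Apply this at each height and use \eqref{eq:holder}:
the hypothesis of Lemma \ref{lemma:transfer} holds for large $\ell$.
Thus $\EE G\le K$, which is the first item.

For the second item take $j=1$ and let
\[ \Psi=\sum_{v\in Q_r,\ v_1\text{ even}}\kappa(v)\,\mathbf 1[\bt(v)=v+e_1]. \]
The sum in the statement is a sum of four translates of $\pm\Psi$,
so it suffices to bound $\Psi$.
Let $|\beta|\le1$ and group the floors of $Q_r$ into consecutive pairs.
In each pair, $e^{\beta\Psi}$ gives to each of $r^2/2$ disjoint edges of $\cD$
the weight $e^\beta$ on one floor and $e^{-\beta}$ on the other.
A floor with edge weights $z_e$ has matrix
\[ \prod_e(I+(z_e-1)a_e)\,\sT=\sT\prod_e(I+(z_e-1)a_e^\top). \]
The pair of floors therefore has matrix $\sT O\sT$,
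where $O$ is a tensor product of matrices $(I+xa_e^\top)(I+ya_e)$
with $\{x,y\}=\{e^\beta-1,e^{-\beta}-1\}$.
Each of these is the direct sum of an identity matrix and
\[ \begin{pmatrix}1&y\\x&1+xy\end{pmatrix},
\qquad x+y=-xy=\delta:=2\cosh\beta-2. \]
This block has determinant $1$, and the squares of its entries add up to
$2+2\delta^2$.
Its norm $\lambda$ thus satisfies $\lambda-\lambda^{-1}=\sqrt2\,\delta$,
so that $\log\lambda\le\delta/\sqrt2\le\beta^2$.

There are $r^3/4$ such factors for $\Psi$,
and translates by $r\Gamma$ involve disjoint dominoes.
By \eqref{eq:holder} and Lemma \ref{lemma:transfer} with $\ell=r$,
\[ \EE\,e^{\beta\Psi}\le e^{\beta^2r^3/4}. \]
Take $\beta=\pm r^{-3/2}$ and use $u^4\le24\cosh u$
to obtain $\EE\Psi^4\le Cr^6$.
\end{proof}

\section{Scales and proof of Theorem \ref{theo:variance}}
\label{section:scales}

Fix a maximal measure.
Call a local function {\em odd} if it changes sign under each of
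the reflections $v_j\mapsto-v_j$, $j$ free.
Say that it has {\em range} $\ell$ if $|v_j|\le\ell$ on its support
for all free $j$.

\begin{lemma}
\label{lemma:odd}
If $f$ is odd and has range $\ell$, and $n=3\ell\cdot2^a$ with $a\ge0$, then
\[ \EE\Bigl(\sum_{x\in\Gamma\cap Q_n}f_x\Bigr)^2\le(3\ell)^d\,n^d\,\EE f^2. \]
\end{lemma}

\begin{proof}
Cut $\Gamma\cap Q_n$ into blocks of side $\ell$,
and sort them into $3^d$ classes according to their position modulo $3\ell$.
It suffices to study the class of the block at the origin.
We build it from that block by repeated doubling.

Let $Z$ be the sum of $f_x$ over a product set whose $j$-th factor is
$\bigcup_{0\le i<m}[3i\ell,3i\ell+\ell)$.
Let $Z'$ be the sum over its translate by $3m\ell e_j$.
The reflection $\rho$ in the plane $v_j=(3m-1)\ell-\frac12$
exchanges the two sets, and $Z$ is supported on one side of this plane.
Since $f$ is odd, $f_x\circ\rho=-f_{\rho x}$ and so $Z'=-Z\circ\rho$.
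Theorem \ref{theo:rp} gives $\EE[ZZ']\le0$,
and hence $\EE(Z+Z')^2\le2\,\EE Z^2$.

One block has second moment at most $\ell^{2d}\EE f^2$.
A whole class therefore has second moment at most
$(n/3\ell)^d\ell^{2d}\EE f^2$.
Add the $3^d$ classes using the triangle inequality in $L^2$.
\end{proof}

To {\em resample} $\bt$ in $\Lambda$ is to replace its tiling of
$\cR(\bt,\Lambda)$ by an independent random one.
If $\bt'$ is the result, then the pair $(\bt,\bt')$ is exchangeable.

\begin{lemma}
\label{lemma:scales}
There are local functions $f^{(m)}$, $m\ge1$, with the following properties.
\begin{enumerate}
\item For each $m$ and all large $n$ of the form $3\cdot2^a$ we have
$\EE(\sum_{x\in\Gamma\cap Q_n}f^{(m)}_x)^2\le Cn^d$,
with $C$ independent of $m$.
\item If $\bt'$ is obtained by resampling $\bt$ in a fixed box, then
$\sum_{x\in\Gamma}(f^{(m)}_x(\bt')-f^{(m)}_x(\bt))$
tends to $\Tw(\bt',\bt)$ in $L^2$ as $m\to\infty$.
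\end{enumerate}
\end{lemma}

\begin{proof}
For a slab, take $f^{(m)}=\frac14\sum_{v\in Q_1}b_2(v)\,Sb_3(v)$ for all $m$.
This function is odd, so Lemma \ref{lemma:odd} gives the first item.
The second holds with equality,
by Lemmas \ref{lemma:identity} and \ref{lemma:relative}.

Now let $\Sigma=\ZZ^3$ and let $r$ be a power of $2$.
Let $K_{r,i}$ be convolution in direction $i$ with the Fej\'er kernel
$u\mapsto\max(r-|u|,0)/r^2$ on $\ZZ$.
Put $K_r=K_{r,1}K_{r,2}K_{r,3}$, so that $K_1=I$.
Each value of $K_rb_j$ is a convex combination of
averages of $b_j$ over translates of $Q_r$.
By Theorem \ref{theo:rp} (trivially, if $r=1$),
\begin{equation}
\label{eq:smooth}
\|K_rb_j(v)\|_{L^4}\le Cr^{-3/2}.
\end{equation}

Let $\Pi_ig(v)=\frac14(g(v-re_i)+2g(v)+g(v+re_i))$.
Direct computation gives
\[ K_{2r,i}=K_{r,i}\Pi_i,\qquad
I-\Pi_i=-\tfrac{r^2}4\,\partial_i^2K_{r,i}. \]
With $E_i=\frac14(I+\Pi_i)\prod_{i'<i}\Pi_{i'}^2$, it follows that
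\begin{equation}
\label{eq:telescope}
K_r^2-K_{2r}^2=-r^2\sum_{i=1}^3\partial_i^2K_{r,i}E_iK_r^2.
\end{equation}
For each cyclic permutation $(i,j,k)$, define
\[ f_{r,i}=-\frac{r^2}2\,(K_rb_j)(0)\cdot
(P_i\partial_iK_{r,i}E_iK_rb_k)(0). \]
Let $f^{(m)}$ be the sum of the $f_{r,i}$ over $i$ and over
$r=1,2,4,\dots,2^{m-1}$.
Since $f_{r,i}$ is quadratic in $b$,
its translate by $x$ is the same expression evaluated at $x$,
whatever the color of $x$.

The function $f_{r,i}$ has range $4r$, and it is odd.
Indeed, the reflections in directions $j$, $k$ and $i$
change the signs of $b_j$, $b_k$ and $\partial_i$, respectively,
and all the other kernels are even in each coordinate.
The kernel of $\partial_iK_{r,i}$ has $\ell^1$ norm $2/r$,
and those of $P_i$ and $E_i$ have $\ell^1$ norm at most $1$.
By \eqref{eq:smooth} and H\"older's inequality,
$\|f_{r,i}\|_{L^2}\le Cr^{-2}$.
Lemma \ref{lemma:odd} now gives
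\[ \Bigl\|\sum_{x\in Q_n}(f_{r,i})_x\Bigr\|_{L^2}\le Cr^{-1/2}n^{3/2}. \]
This is summable over powers of $2$, which proves the first item.

For the second item, apply Lemma \ref{lemma:identity} with
$G=-\frac{r^2}2P_i\partial_iK_{r,i}E_iK_r^2$.
Move one symmetric factor $K_r$ onto $b_j$;
this is allowed because $b'-b$ has finite support.
Summing over $i$ and $r$, and using \eqref{eq:telescope}, we obtain
\[ \sum_x\bigl(f^{(m)}_x(\bt')-f^{(m)}_x(\bt)\bigr)
=\langle B+B',PA\rangle-\langle B+B',K_{2^m}^2PA\rangle. \]
The first term is $\Tw(\bt',\bt)$.
The second is
$\frac12\sum_{(i,j,k)}\langle K_{2^m}^2(b_i+b'_i),P_jP_kA_i\rangle$.
The box being fixed, $A$ can be chosen from a finite set.
By \eqref{eq:smooth}, the second term tends to $0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:variance}]
Fix $\Lambda$ and $m$, and put $X=\sum_{x\in\Gamma\cap Q_n}f^{(m)}_x$.
Take as cells the translates of $\Lambda$ in a grid,
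keeping those for which every $f^{(m)}_x$ whose support meets the cell
occurs in $X$.
Their number $N_n$ is asymptotic to $|Q_n|/|\Lambda|$.

Let $\bt'$ be obtained by resampling in a cell $Q$.
Since $\EE[Y_Q(\bt')\mid\bt]=0$, exchangeability gives
\[ \EE[XY_Q]=\tfrac12\,\EE\bigl[(X(\bt')-X(\bt))\,\Tw(\bt',\bt)\bigr]=:y_m. \]
This number depends on neither $Q$ nor $n$.
By Lemma \ref{lemma:scales}, as $m\to\infty$ it tends to
$\frac12\EE\Tw(\bt',\bt)^2=\EE Y_\Lambda^2$.
The $Y_Q$ are orthogonal, so the Cauchy--Schwarz inequality
for $X$ and $\sum Y_Q$ gives
\[ (N_ny_m)^2\le Cn^d\cdot N_n\,\EE Y_\Lambda^2 \]
for large $n=3\cdot2^a$.
Letting $n\to\infty$ yields $y_m^2\le C|\Lambda|\,\EE Y_\Lambda^2$.
Now let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{theo:flat}}
\label{section:flat}

Call a cell $Q$ {\em active} if $\cR(\bt,Q)$ has two tilings
whose twists differ by $1$. This event belongs to $\cG$.
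A cell has at most $6^{|Q|}$ tilings, so an active cell satisfies
\begin{equation}
\label{eq:active}
\bigl|\EE[e^{i\theta Y_Q}\mid\cG]\bigr|
\le1-2\cdot6^{-|Q|}(1-\cos\tfrac\theta2)\le e^{-c_Q\theta^2},
\qquad|\theta|\le\pi,
\end{equation}
where $c_Q>0$ depends on $|Q|$ only.

Call a pattern on a box {\em mirrored} if,
whenever $j$ is free and $v$, $v+e_j$ lie in the box,
its values at these two cubes are related by
reversing the sign of the $j$-th coordinate.

\begin{lemma}
\label{lemma:mirrored}
If $\bt|_{Q_8}$ is mirrored, then $Q_8$ is active.
Under any maximal measure, $\bt|_{Q_{16}}$ is mirrored
with probability at least $c$.
\end{lemma}

\begin{proof}
In $\ZZ^3$ a mirrored pattern consists of parallel, aligned dominoes.
It therefore tiles a $4\times4\times4$ box inside $Q_8$,
and \eqref{eq:trit} applies.

In a slab, the dominoes meeting any one layer $v_1=i$ are parallel and aligned.
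By \eqref{eq:trit}, it suffices to reach by flips inside $Q_8$
a pattern which tiles $[0,L)\times[2,6)^2$.
If the dominoes of a layer are not vertical,
flip those meeting this box in pairs, on floors $2,3$ and on floors $4,5$.
If they are vertical and occupy these pairs of floors, do nothing.
Otherwise they occupy floors $1,2$, floors $3,4$ and floors $5,6$.
Then first flip them in pairs with $v_2\in\{2,3\}$ and $v_2\in\{4,5\}$,
and proceed as in the first case.

For the second claim, let $F$ be the indicator of a mirrored pattern on a box,
and let $\rho$ be the reflection in a face normal to a free direction.
Then $F\cdot(F\circ\rho)$ is the indicator of a mirrored pattern
on the doubled box.
Theorem \ref{theo:rp}, applied to $F-\frac12\EE F$,
shows that this pattern has probability at least $\frac14(\EE F)^2$.
Start with the most likely pattern on $Q_1$ and double $4d$ times.
\end{proof}

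\begin{lemma}
\label{lemma:decay}
There are $\epsilon,c,n_0>0$, depending on $\Sigma$ only,
with the following property.
Suppose that the free sides of $\Lambda$ are at least $n_0$,
and that $\cR=\cR(\bt,\Lambda)$ has at least $e^{(h-\epsilon)|\Lambda|}$ tilings.
Then a random tiling $\bT$ of $\cR$ satisfies
$|\EE\,e^{i\theta\Tw(\bT)}|\le2e^{-c\theta^2|\Lambda|}$ for $|\theta|\le\pi$.
\end{lemma}

\begin{proof}
We claim that, for suitable $\epsilon$ and $n_0$,
at most $e^{(h-2\epsilon)|\Lambda|}$ patterns on $\Lambda$
are mirrored on fewer than $\epsilon|\Lambda|$ translates of $Q_{16}$.

Otherwise there are boxes $\Lambda_n\to\infty$ and sets $\mathcal P_n$
of more than $e^{(h-2/n)|\Lambda_n|}$ patterns,
each mirrored on fewer than $|\Lambda_n|/n$ translates.
Extend each pattern to a tiling of $\Sigma$.
Let $\nu_n$ be the law of $\bs-x$, where $\bs$ is uniform among these tilings
and $x$ is independent and uniform in $\Gamma\cap\Lambda_n$.
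Any limit point $\nu$ is invariant,
and $Q_{16}$ is mirrored with $\nu$-probability zero.
Fix $k$.
Subadditivity of entropy over each of the $k^d$ grids of translates of $Q_k$,
followed by concavity, gives
\[ \log|\mathcal P_n|\le
\frac{|\Lambda_n|}{|Q_k|}\,H_{\nu_n}(\bt|_{Q_k})+o(|\Lambda_n|). \]
Thus $H_\nu(\bt|_{Q_k})\ge h|Q_k|$ for all $k$, and $\nu$ is maximal.
This contradicts Lemma \ref{lemma:mirrored} and proves the claim.

Take as cells the boxes $Q_8+x\subseteq\Lambda$ with $x\in8\Gamma$.
Every translate of $Q_{16}$ in $\Lambda$ contains a cell,
and every cell lies in at most $9^d$ translates.
Hence, with probability at least $1-e^{-\epsilon|\Lambda|}$,
the tiling $\bT$ has at least $9^{-d}\epsilon|\Lambda|$ active cells.
By \eqref{eq:cells} and \eqref{eq:active},
$|\EE\,e^{i\theta\Tw(\bT)}|\le e^{-\epsilon|\Lambda|}+e^{-c\theta^2|\Lambda|}$.
Since $|\theta|\le\pi$, the lemma follows after decreasing $c$.
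\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:flat}]
Repeating a tiling of a box $\Lambda$ periodically gives
$\bt\in\cT(\Sigma)$ with $\cR(\bt,\Lambda)=\Lambda$.
We check, as in \cite{H}, that large boxes of even volume satisfy
the hypothesis of Lemma \ref{lemma:decay}.
By \eqref{eq:entropy}, some region $\cR(\bt,Q_n)$ has at least
$e^{(h-\epsilon/3)|Q_n|}$ tilings.
Lemma \ref{lemma:extension} with large $k$ then gives an even $\ell$ with
$|\cT(Q_\ell)|\ge e^{(h-2\epsilon/3)|Q_\ell|}$.
A large box of even volume is a disjoint union of translates of $Q_\ell$
and at most three boxes of even volume $o(|\Lambda|)$.
It therefore has at least $e^{(h-\epsilon)|\Lambda|}$ tilings.

Taking $\Sigma=\ZZ^3$ proves \eqref{eq:flat} for all large $L$.
Taking for $\Sigma$ the finitely many slabs of smaller thickness
proves it for all large $M$.
Finitely many pairs $(L,M)$ remain.
For each of them choose an even $w\ge LM$,
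and cut the box from the bottom into cells of height $2w+4$,
leaving a remainder at the top.
Plugs at even heights are balanced.
By Lemma \ref{lemma:cork}, applied at both ends of a cell,
and by \eqref{eq:trit}, every cell is active.
Now \eqref{eq:flat} follows from \eqref{eq:cells} and \eqref{eq:active}.

The first two consequences follow by Fourier inversion on $\ZZ$
and on $\ZZ/(q)$.
For the third, let $\psi$ be the characteristic function of
$(\Tw(\bT)-m)/\sqrt V$, here with $m=0$.
By \eqref{eq:flat} we have $e^{-\sigma^2u^2/2}\le Ce^{-cu^2}$ for all $u$,
so $\sigma>0$.
Fourier inversion bounds the left side of \eqref{eq:llt} by
\begin{equation}
\label{eq:fourier}
\frac\sigma{\sqrt{2\pi}}\int_\RR
\Bigl|\psi(u)\,\mathbf 1[|u|\le\pi\sqrt V]-e^{-\sigma^2u^2/2}\Bigr|\,du,
\end{equation}
which tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{section:main}

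Expectations now refer to the ergodic maximal measure $\mu$. Put
\[ \sigma^2=\sup_\Lambda\frac{\EE Y_\Lambda^2}{|\Lambda|},\qquad
s_\Lambda=\EE[Y_\Lambda^2\mid\cE_\Lambda],\qquad
\delta_k=\sigma^2-\frac{\EE Y_{Q_k}^2}{|Q_k|}. \]
The local function $s_\Lambda$ is the variance in Theorem \ref{theo:main}.
Theorem \ref{theo:variance} gives $\sigma^2\le C$,
and Lemma \ref{lemma:mirrored} gives
$\sigma^2\ge\EE Y_{Q_8}^2/|Q_8|\ge c$.

For any family of cells, \eqref{eq:cells} implies
\begin{equation}
\label{eq:pythagoras}
s_\Lambda=\EE\Bigl[W^2+\sum_Qs_Q\Bigm|\cE_\Lambda\Bigr].
\end{equation}
Using a grid of translates of an arbitrary fixed box and taking expectations,
we see that $\EE Y_\Lambda^2/V\to\sigma^2$ as $\Lambda\to\infty$.
In particular, $\delta_k\to0$.

\begin{lemma}
\label{lemma:lln}
Fix $k$, and take as cells the boxes $Q_k+x\subseteq\Lambda$ with $x\in k\Gamma$.
Put $Z=V^{-1}\sum_Qs_Q$.
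As $\Lambda\to\infty$,
\[ \EE W^2/V\to\delta_k,\qquad\EE|Z-\sigma^2|\to\delta_k. \]
\end{lemma}

\begin{proof}
The first limit follows by taking expectations in \eqref{eq:pythagoras}.

For $a\in\Gamma/k\Gamma$, define $Z_a$ in the same way as $Z$,
with the grid shifted by $a$.
By the mean ergodic theorem for $k\Gamma$,
the variable $Z_a$ converges in $L^2$ to some $\xi_a$,
and $\EE\xi_a=\sigma^2-\delta_k$.
Omitting finitely many cells does not change the limit.
Hence $\xi_a$ is measurable, up to null sets,
with respect to every $\cE_\Lambda$,
and so $\EE[Z_a\mid\cE_\Lambda]\to\xi_a$ in $L^2$.
By \eqref{eq:pythagoras} we have
$s_\Lambda/V\ge\max_a\EE[Z_a\mid\cE_\Lambda]$.
It follows that $\EE\max_a\xi_a\le\sigma^2$.

Translations permute the $\xi_a$,
so $\max_a\xi_a$ is almost surely constant, by ergodicity.
Thus $\xi_0\le\sigma^2$ almost surely,
and $\EE|\xi_0-\sigma^2|=\delta_k$.
\end{proof}

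\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:pythagoras} and Lemma \ref{lemma:lln},
$\limsup\EE|s_\Lambda/V-\sigma^2|\le2\delta_k$ for every $k$.
This proves the convergence of the variance.

Let $\psi_\Lambda(u)=\EE[e^{iuY_\Lambda/\sqrt V}\mid\cE_\Lambda]$,
the characteristic function of $(\Tw(\bT)-m)/\sqrt V$ for fixed $\bt$.
Fix $u$ and $k$.
Given $\cG$, the $Y_Q$ are independent, centered and uniformly bounded, so
\[ \EE\bigl[e^{iu\sum Y_Q/\sqrt V}\bigm|\cG\bigr]
=\prod_Q\Bigl(1-\frac{u^2s_Q}{2V}+O(V^{-3/2})\Bigr)
=e^{-u^2Z/2}+O(V^{-1/2}), \]
with constants depending on $u$, $k$ and $\Sigma$ only.
Since $\cE_\Lambda\subseteq\cG$,
equation \eqref{eq:cells} and Lemma \ref{lemma:lln} give
\[ \limsup_{\Lambda\to\infty}\,
\EE\bigl|\psi_\Lambda(u)-e^{-\sigma^2u^2/2}\bigr|
\le|u|\sqrt{\delta_k}+\tfrac12u^2\delta_k. \]
Letting $k\to\infty$, we conclude that
$\psi_\Lambda(u)\to e^{-\sigma^2u^2/2}$ in $L^1(\mu)$ for every $u$.

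Let $\mathcal A_\Lambda$ be the event that $\cR(\bt,\Lambda)$ has at least
$e^{(h-\epsilon)V}$ tilings, with $\epsilon$ as in Lemma \ref{lemma:decay}.
By \eqref{eq:entropy} and Markov's inequality, $\mu(\mathcal A_\Lambda)\to1$.
For large $\Lambda$, on $\mathcal A_\Lambda$ we have
$|\psi_\Lambda(u)|\le2e^{-cu^2}$ for $|u|\le\pi\sqrt V$.
Multiply \eqref{eq:fourier}, with $\psi=\psi_\Lambda$,
by the indicator of $\mathcal A_\Lambda$ and take the expectation.
By Fubini's theorem and dominated convergence, the result tends to $0$.
Hence \eqref{eq:llt} holds in $\mu$-probability.
\end{proof}

\section{Final remarks}
\label{section:final}

The argument also applies to $\Sigma=\cD\times\ZZ$,
with $\cD$ as in Theorem \ref{theo:old}
and $\mu$ given by the stationary chain of balanced plugs
associated with the Perron--Frobenius vector in Section 3 of \cite{S}.
Reflection positivity then follows from reversibility,
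and \eqref{eq:twist} is a sum over floors of an odd local function.
All sufficiently tall cells are active.
Flat ends have probability bounded away from zero, and for them $m=0$ by symmetry.
We thus recover Theorem \ref{theo:old}.

For Conjecture \ref{conj:main}, the main missing step is to show that
the term $W/\sqrt V$ from \eqref{eq:cells} is small for flat boxes
when the cells are large.
For typical boundaries this follows from Theorem \ref{theo:variance}
and superadditivity.
Those arguments average over boundaries and do not control any particular one.
We have not proved even tightness of $\Tw(\bT)/\sqrt V$ for flat cubes.
By Theorem \ref{theo:flat}, convergence in distribution
would be enough to give the local statement.

We do not know whether the maximal measure on $\cT(\ZZ^3)$ is unique,
or at least whether $\sigma$ is the same for all ergodic maximal measures.
The second item of Conjecture 1.1 of \cite{S},
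on connectivity under flips, is not addressed here.

\end{document}
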